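\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate, amsmath, amssymb, amsthm, stmaryrd, a4wide, tikz, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\b}[1]{{\boldsymbol{#1}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\dotprod}[2]{\langle #1, #2 \rangle}
\newcommand{\iv}[1]{\llbracket #1 \rrbracket}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\eqdef}{:=}
\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\WRP}{\mathbb{WR}}
\newcommand{\SRP}{\mathbb{SR}}
\newcommand{\Cone}{\mathbb{C}}
\newcommand{\Kone}{\mathbb{K}}
\newcommand{\Vpat}{\mathsf{V}}
\newcommand{\Hpat}{\mathsf{H}}
\newcommand{\yin}[1]{\smash{\overset{\sim}{#1}}}
\newcommand{\yang}[1]{\smash{\overset{\backsim}{#1}}}
\newcommand{\nl}{\mathrm{left}}
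\newcommand{\nr}{\mathrm{right}}
\newcommand{\nb}{\mathrm{bot}}
\newcommand{\nt}{\mathrm{top}}

\title{Rectangulotopes from a single inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rectangulotopes are polytopes whose vertices correspond to the combinatorial types of tilings of a square by $n$ rectangles.
J.~Cardinal and V.~Pilaud obtained their vertex and facet descriptions from the theory of arc ideals and shard polytopes.
We give a short elementary proof that avoids this theory: the vertices, the inequalities and the normal fan all follow from one inequality, checked term by term.
We also express each coordinate of a vertex of the strong rectangulotope as a sum of six terms, which answers their question on the existence of a formula of linear size.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
\label{sec:intro}


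\subsection{From associahedra to rectangulotopes}

The \defn{associahedron} has a vertex for each binary tree with $n$ nodes.
In the realization of J.-L.~Loday~\cite{Lod04}, the $i$th coordinate of this vertex is the number of pairs of leaves whose paths to the root merge at the $i$th node.
The associahedron belongs to a much larger family.
N.~Reading~\cite{Rea05} attached a \defn{quotient fan} to each lattice congruence of the weak Bruhat order on permutations, and V.~Pilaud and F.~Santos~\cite{PS19} showed that this fan is the normal fan of a polytope, called a \defn{quotientope}.
A.~Padrol, V.~Pilaud, and J.~Ritter~\cite{PPR23} later built quotientopes as Minkowski sums of \defn{shard polytopes}.

Two of these congruences have classes indexed by rectangulations~\cite{LR12,Rea12}.
By specializing the construction of~\cite{PPR23}, J.~Cardinal and V.~Pilaud~\cite{CP25} found Loday type formulas for the two corresponding quotientopes.
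The purpose of this paper is to prove their theorems directly from the definitions, which we now recall.


\subsection{Rectangulations}

A \defn{rectangulation} of size~$n$ is a tiling of a square by $n$ axis-parallel rectangles in which no point is a corner of four tiles.
A \defn{segment} is a maximal line segment formed by sides of tiles and not contained in the boundary of the square.
Two rectangles are \defn{neighbors} if they share a piece of boundary of positive length, and we distinguish left, right, bottom and top neighbors.
A \defn{weak rectangulation} is a rectangulation of which we only remember which side of which rectangle lies on which segment.
For a \defn{strong rectangulation}, we also remember which rectangles are neighbors.
See~\cite{ACFF25} for background.


\subsection{Source and target trees}
\label{subsec:trees}

The rectangles of a rectangulation~$R$ are the nodes of two binary trees, known as twin binary trees in the floorplanning literature~\cite{YCCG03}.
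\begin{itemize}
\item In the \defn{target tree}~$T$, each rectangle is drawn at its top--right corner, and the root is at the top--right corner of the square. The \defn{horizontal} and \defn{vertical children} of a rectangle are the nodes drawn at the other ends of its top side and of its right side.
\item In the \defn{source tree}~$S$, each rectangle is drawn at its bottom--left corner, and the root is at the bottom--left corner of the square. The \defn{horizontal} and \defn{vertical children} of a rectangle are the nodes drawn at the other ends of its bottom side and of its left side.
\end{itemize}
A missing child is replaced by a \defn{leaf}, drawn along the corresponding side.
The left child is the horizontal one in~$T$, and the vertical one in~$S$.
The two trees list the rectangles in the same inorder~$r_1, \dots, r_n$ (this is also visible in the proof of Lemma~\ref{lem:leaves}), and we identify~$r_i$ with~$i \in [n]$.

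Let $T_i$ be the subtree of~$T$ rooted at~$i$, let~$|T_i|$ be its number of nodes, and let~$h^T_i$ and~$v^T_i$ count the leaves of the horizontal and vertical subtrees of~$i$.
We use the same notation for~$S$.
A leaf of~$T$ and a leaf of~$S$ are \defn{common} when they are drawn on the same segment.
Let~$cv^{T,S}_{i,j}$ count the common leaves of the vertical subtrees of~$i$ in~$T$ and of~$j$ in~$S$, and let~$ch^{S,T}_{i,j}$ count those of the horizontal subtrees of~$i$ in~$S$ and of~$j$ in~$T$.


\subsection{Weak and strong rectangulotopes}
\label{subsec:cones}

The \defn{weak cone}~$\Cone_w^R$ consists of the vectors~$\b{y} \in \R^n$ whose coordinates weakly increase towards the root of~$T$ and weakly decrease towards the root of~$S$.
The \defn{strong cone}~$\Cone_s^R$ consists of the vectors~$\b{y} \in \R^n$ such that~$y_i \le y_j$ in each of the following situations:
\begin{enumerate}[(A)]
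\item $r_i$ is a left or bottom neighbor of~$r_j$,
\item a vertical segment contains the left side of~$r_i$ and, strictly higher, the right side of~$r_j$,
\item a horizontal segment contains the bottom side of~$r_i$ and, strictly further right, the top side~of~$r_j$.
\end{enumerate}
These are the cones of the \defn{weak poset} and of the \defn{strong poset} of~$R$.
As $R$ ranges over the weak (resp.~strong) rectangulations of size~$n$, the sets of linear extensions of these posets partition the permutations of~$[n]$.
The parts are the classes of the \defn{weak} (resp.~\defn{strong}) \defn{rectangulation congruence}, see~\cite{LR12} (resp.~\cite{Rea12,ACFF25}).
By definition, a polytope realizes the \defn{weak rectangulotope}~$\WRP(n)$ (resp.~the \defn{strong rectangulotope}~$\SRP(n)$) if its normal fan is the quotient fan of this congruence, that is, if the normal cones of its vertices are the cones~$\Cone_w^R$ (resp.~$\Cone_s^R$).

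This partition is needed to state the theorems, and it is the only result that we quote.
We use it in the following form: in each of the two families, the cones are full-dimensional and cover~$\R^n$.


\subsection{Realizations of rectangulotopes}

We write~$\b{e}_1, \dots, \b{e}_n$ for the standard basis of~$\R^n$, and we let~$\one_X \eqdef \sum_{i \in X} \b{e}_i$ and~$\one \eqdef \one_{[n]}$.
The weak case comes first.

\begin{theorem}[{\cite[Thm.~2]{CP25}}]
\label{thm:weak}
The following two sets coincide, and realize~$\WRP(n)$:
\begin{enumerate}[(i)]
\item the convex hull, over all weak rectangulations~$R$ of size~$n$, of the points
\[
\b{p}_w^R \eqdef \sum_{i \in [n]} (h^T_i v^T_i - h^S_i v^S_i) \, \b{e}_i,
\]
\item the set of all~$\b{x} \in \R^n$ with~$\sum_{i \in [n]} x_i = 0$ such that, for all~$\varnothing \ne X \subsetneq [n]$,
\[
\sum_{i \in X} x_i \le \#\set{I \text{ interval of } [n]}{I \not\subseteq X \text{ and } I \not\subseteq [n] \ssm X}.
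\]
\end{enumerate}
\end{theorem}

The strong case involves the positions of the rectangles along the segments.
Call~$(i,j)$ a \defn{vertical pair} if one segment contains the right side of~$r_i$ and the left side of~$r_j$.
Write~$\Vpat(i,j)$ if $(i,j)$ is a vertical pair and the bottom side of~$r_i$ is lower than the top side of~$r_j$.
Write~$\Hpat(i,j)$ if one segment contains the bottom side of~$r_i$ and the top side of~$r_j$, and the right side of~$r_i$ is further right than the left side of~$r_j$.
With~$\iv{\varphi} \in \{0,1\}$ standing for the truth value of~$\varphi$, set
\[
\yin{w}^R_{i,j} \eqdef h^T_i \cdot cv^{T,S}_{i,j} \cdot h^S_j \cdot \iv{\neg \Vpat(i,j)}
\qquad\text{and}\qquad
\yang{w}^R_{i,j} \eqdef v^S_i \cdot ch^{S,T}_{i,j} \cdot v^T_j \cdot \iv{\neg \Hpat(i,j)}.
\]

\begin{theorem}[{\cite[Thm.~3]{CP25}}]
\label{thm:strong}
The following two sets coincide, and realize~$\SRP(n)$:
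\begin{enumerate}[(i)]
\item the convex hull, over all strong rectangulations~$R$ of size~$n$, of the points
\[
\b{p}_s^R \eqdef \sum_{i < j} (\yin{w}^R_{i,j} - \yang{w}^R_{i,j}) \, (\b{e}_i - \b{e}_j),
\]
\item the set of all~$\b{x} \in \R^n$ with~$\sum_{i \in [n]} x_i = 0$ such that, for all~$\varnothing \ne X \subsetneq [n]$,
\[
\sum_{i \in X} x_i \le \#\set{(I,J)}{I \not\subseteq [n] \ssm X, \; J \not\subseteq X} + \#\set{(I,J)}{I \not\subseteq X, \; J \not\subseteq [n] \ssm X},
\]
where $(I,J)$ ranges over the pairs of nonempty intervals of~$[n]$ with~$\min(J) = \max(I)+1$.
\end{enumerate}
\end{theorem}

The sum defining~$\b{p}_s^R$ has quadratically many terms, and it is asked in~\cite[Sect.~1.6]{CP25} whether a simple linear formula exists.
Here is one.
Let~$\nl(i)$ be the highest left neighbor of~$r_i$, $\nr(i)$ its lowest right neighbor, $\nb(i)$ its rightmost bottom neighbor, and~$\nt(i)$ its leftmost top neighbor.

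\begin{theorem}
\label{thm:linear}
The $i$th coordinate of~$\b{p}_s^R$ equals
\begin{multline*}
h^T_i v^T_i \Big( n - \frac{h^T_i + v^T_i}{2} \Big) - h^S_i v^S_i \Big( n - \frac{h^S_i + v^S_i}{2} \Big) \\
+ h^S_i \, |T_{\nl(i)}| + v^S_i \, |T_{\nb(i)}| - h^T_i \, |S_{\nr(i)}| - v^T_i \, |S_{\nt(i)}|,
\end{multline*}
where a term is~$0$ if the neighbor it refers to does not exist.
\end{theorem}

For instance, the two rectangulations of Figure~\ref{fig:example} have the same trees, with $v^T_1 = 2$ and~$h^T_1 = h^S_1 = v^S_1 = 1$.
The first coordinate is $5 - 3 + |T_2| - |S_3| = 2$ on the left, and~$5 - 3 + |T_2| - |S_4| = 1$ on the right.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.7]
\draw (0,0) rectangle (3,3);
\draw (1.5,0) -- (1.5,3) (0,2) -- (1.5,2) (1.5,1) -- (3,1);
\node at (.75,2.5) {$1$}; \node at (.75,1) {$2$};
\node at (2.25,2) {$3$}; \node at (2.25,.5) {$4$};
\node at (1.5,-.6) {$(2,-9,9,-2)$};
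\begin{scope}[xshift=6cm]
\draw (0,0) rectangle (3,3);
\draw (1.5,0) -- (1.5,3) (0,1) -- (1.5,1) (1.5,2) -- (3,2);
\node at (.75,2) {$1$}; \node at (.75,.5) {$2$};
\node at (2.25,2.5) {$3$}; \node at (2.25,1) {$4$};
\node at (1.5,-.6) {$(1,-9,9,-1)$};
\end{scope}
\end{tikzpicture}
\caption{Two strong rectangulations and their points~$\b{p}_s^R$. The pair~$(1,4)$ is vertical in both, but $\Vpat(1,4)$ holds only on the right.}
\label{fig:example}
\end{figure}


\subsection{The method and its sources}
\label{subsec:method}

For~$\b{y} \in \R^n$ and~$0 \le a < b \le n$, let~$M_{ab}$ and~$m_{ab}$ be the maximum and the minimum of~$y_{a+1}, \dots, y_b$.
With~$t^+ \eqdef \max(t,0)$, define
\[
F_w(\b{y}) \eqdef \sum_{a < b} (M_{ab} - m_{ab}),
\qquad
G(\b{y}) \eqdef \sum_{a < b < c} (M_{ab} - m_{bc})^+,
\qquad
F_s(\b{y}) \eqdef G(\b{y}) + G(-\b{y}),
\]
where~$a,b,c$ range over~$\{0, \dots, n\}$.
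Theorem~\ref{thm:strong} will follow from the inequality
\begin{equation}
\label{eq:main}
\dotprod{\b{p}_s^R}{\b{y}} \le F_s(\b{y}), \qquad \text{with equality if and only if } \b{y} \in \Cone_s^R,
\end{equation}
and Theorem~\ref{thm:weak} from its analogue for~$F_w$.

The proof in~\cite{CP25} passes from the congruence to its pattern-avoiding representatives, and from these to an ideal of arcs~\cite{Rea15}.
It then gets the normal fan from the shard polytope theorem of~\cite{PPR23} and the inequalities from submodular functions, and returns to rectangulations through wall slides and a further planar argument.
None of these steps is needed here.
The reason is that two rectangles on opposite sides of a segment are compared by a single term of~$F_s$, so that the normal cone can be read off the terms of~\eqref{eq:main}.

Several ideas are borrowed.
The terms of~$F_s$ are the support functions of the Minkowski summands chosen in~\cite{CP25}, and the reading of~$h^T_i \cdot cv^{T,S}_{i,j} \cdot h^S_j$ as a number of pairs of intervals also comes from there.
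That paper notes, as a consequence of~\cite{PPR23}, that the congruences can be described by extrema over intervals; we argue in the opposite direction.
The function~$F_w$ reflects A.~Postnikov's decomposition of the associahedron into simplices~\cite{Pos09}, and the construction of~$\WRP(n)$ from two associahedra by S.~Law and N.~Reading~\cite{LR12}.
Realizing a fan by exhibiting a support function is a standard technique, used for instance in~\cite{CFZ02}.


\subsection{Plan of the paper}

Section~\ref{sec:prelim} contains two elementary lemmas.
Theorem~\ref{thm:weak} is proved in Section~\ref{sec:weak}, and Theorem~\ref{thm:strong} in Sections~\ref{subsec:strongCone} and~\ref{subsec:strongProof}.
The last two subsections are complements: we check that no inequality is redundant, and we prove Theorem~\ref{thm:linear}.


\section{Support functions and binary trees}
\label{sec:prelim}


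\subsection{Support functions}

The first lemma is folklore.
Its proof uses the decomposition into level sets that underlies the Lov\'asz extension~\cite{Lov83}.

\begin{lemma}
\label{lem:support}
Consider finitely many full-dimensional cones~$\Cone^R$ covering~$\R^n$, each defined by inequalities of the form~$y_i \le y_j$.
Let~$\b{p}^R$ be points of~$\R^n$ and~$F : \R^n \to \R$ be a function with~$F(\one) = 0$, such that $\dotprod{\b{p}^R}{\b{y}} \le F(\b{y})$ for all~$R$ and~$\b{y}$, with equality if and only if~$\b{y} \in \Cone^R$.
Then each~$\b{p}^R$ is a vertex of the convex hull~$\mathbb{P}$ of these points, its normal cone is~$\Cone^R$, and
\[
\mathbb{P} = \set{\b{x} \in \R^n}{\dotprod{\b{x}}{\one} = 0 \text{ and } \dotprod{\b{x}}{\one_X} \le F(\one_X) \text{ for all } \varnothing \ne X \subsetneq [n]}.
\]
\end{lemma}

\begin{proof}
As the cones cover~$\R^n$, the maximum of~$\dotprod{\cdot}{\b{y}}$ on~$\mathbb{P}$ is~$F(\b{y})$.
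It is attained at~$\b{p}^R$ exactly when~$\b{y}$ is in the full-dimensional cone~$\Cone^R$, which gives the first two claims.
Since~$\one \in \Cone^R$, each~$\b{p}^R$ satisfies the displayed conditions.
Conversely, let~$\b{x}$ satisfy them, let~$\b{y} \in \R^n$, and pick~$R$ with~$\b{y} \in \Cone^R$.
Write~$\b{y} = \lambda \one + \sum_X \lambda_X \one_X$ with~$\lambda_X \ge 0$, where~$X$ ranges over the nonempty proper sets of the form~$\set{i}{y_i \ge t}$.
These vectors~$\one_X$ lie in~$\Cone^R$, so that~$\dotprod{\b{x}}{\b{y}} \le \sum_X \lambda_X F(\one_X) = \dotprod{\b{p}^R}{\b{y}}$.
Hence no hyperplane separates~$\b{x}$ strictly from~$\mathbb{P}$, and~$\b{x} \in \mathbb{P}$.
\end{proof}


\subsection{Leaves and segments}

Let~$R^*$ be the mirror image of~$R$ in the diagonal through the top--left corner of the square.
This reflection exchanges top with left, bottom with right, $T$ with~$S$, and $\Vpat$ with~$\Hpat$.
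It sends left children to left children, and thus preserves the labels.
The definitions therefore give
\begin{equation}
\label{eq:mirror}
\Cone_s^{R^*} = -\Cone_s^R
\qquad\text{and}\qquad
\yin{w}^{R^*}_{i,j} = \yang{w}^R_{i,j}.
\end{equation}

Number the leaves of each tree by~$0, \dots, n$ in inorder, so that node~$i$ comes between leaves~$i-1$ and~$i$.
The next lemma restates the local labeling rule of~\cite[Sect.~2.3]{ACFF25}.

\begin{lemma}
\label{lem:leaves}
Leaf~$b$ of~$T$ and leaf~$b'$ of~$S$ are common if and only if~$0 < b = b' < n$.
Moreover, $(i,j)$ is a vertical pair if and only if the last leaf of~$T_i$ and the first leaf of~$S_j$ have the same number.
\end{lemma}

\begin{proof}
Given a vertical segment, let~$r$ be the lowest rectangle along its left side and~$r'$ the highest along its right side.
In~$T$, go from~$r'$ to its left child and then follow right children: this descends through all rectangles along the left side, and ends with a leaf attached to~$r$.
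In~$S$, go from~$r$ to its right child and then follow left children: this climbs through all rectangles along the right side, and ends with a leaf attached to~$r'$.
So the segment carries exactly one leaf of each tree, and both come directly between~$r$ and~$r'$ in inorder.
Horizontal segments are handled by reflection.
The remaining leaves lie on the boundary of the square, at the ends of the two straight paths from the root, and have numbers~$0$ and~$n$.
This proves the first claim.

The last leaf of~$T_i$ and the first leaf of~$S_j$ are reached from~$i$ and~$j$ by vertical edges, so they are common exactly when~$(i,j)$ is a vertical pair.
As the former is not leaf~$0$ and the latter is not leaf~$n$, the second claim follows.
\end{proof}


\subsection{Common ancestors}

For~$0 \le a < b \le n$, let~$\tau_{ab}$ (resp.~$\sigma_{ab}$) be the nearest common ancestor of the leaves~$a$ and~$b$ in~$T$ (resp.~in~$S$).
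In other words, it is the node that has leaf~$a$ in its left subtree and leaf~$b$ in its right subtree.
It is one of the nodes~$a+1, \dots, b$, and its subtree contains them all.
Consequently,
\begin{equation}
\label{eq:ancestors}
y_{\tau_{ab}} \le M_{ab}
\quad\text{and}\quad
y_{\sigma_{ab}} \ge m_{ab}
\qquad\text{for all } \b{y} \in \R^n, \text{ with equalities if } \b{y} \in \Cone_w^R.
\end{equation}


\section{Weak rectangulotopes}
\label{sec:weak}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
There are $h^T_i v^T_i$ pairs~$a < b$ with~$\tau_{ab} = i$, and $h^S_i v^S_i$ pairs with~$\sigma_{ab} = i$.
By~\eqref{eq:ancestors},
\[
\dotprod{\b{p}_w^R}{\b{y}} = \sum_{a < b} (y_{\tau_{ab}} - y_{\sigma_{ab}}) \le F_w(\b{y}),
\]
with equality if~$\b{y} \in \Cone_w^R$.
Conversely, equality forces~$y_{\tau_{ab}} = M_{ab}$ and~$y_{\sigma_{ab}} = m_{ab}$ for all~$a < b$.
Taking for~$a$ and~$b$ the first and last leaves of~$T_i$, and then those of~$S_i$, we see that~$y_i$ is the maximum of~$\b{y}$ on~$T_i$ and its minimum on~$S_i$.
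Hence~$\b{y} \in \Cone_w^R$, and Lemma~\ref{lem:support} applies.
Finally, $F_w(\one_X)$ counts the intervals on which~$\one_X$ is not constant, as required in~(ii).
\end{proof}


\section{Strong rectangulotopes}
\label{sec:strong}


\subsection{The strong cone}
\label{subsec:strongCone}

We first describe~$\Cone_s^R$ one segment at a time, in the spirit of the wall shuffles of N.~Reading~\cite{Rea12}.
Let~$\Kone^R$ be the cone of all~$\b{y} \in \R^n$ such that, for every vertical pair~$(i,j)$,
\[
y_i \le y_j \quad \text{if } \Vpat(i,j) \text{ holds},
\qquad\text{and}\qquad
y_i \ge y_j \quad \text{otherwise}.
\]

\begin{lemma}
\label{lem:cone}
We have~$\Cone_s^R \subseteq \Cone_w^R$ and~$\Cone_s^R = \Kone^R \cap (-\Kone^{R^*})$.
\end{lemma}

\begin{proof}
A child is a left or bottom neighbor of its parent in~$T$, and a right or top neighbor of its parent in~$S$.
So the first claim follows from~(A).

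Each inequality defining~$\Cone_s^R$ is among those defining~$\Kone^R$ or~$-\Kone^{R^*}$, according to whether the segment between the two rectangles is vertical or horizontal.
By~\eqref{eq:mirror}, it remains to see that~$\Cone_s^R \subseteq \Kone^R$.
Let~$\b{y} \in \Cone_s^R$ and let~$(i,j)$ be a vertical pair.
If~$\Vpat(i,j)$ fails, then~$r_i$ is strictly higher than~$r_j$ (a shared corner would belong to four tiles), and~$y_i \ge y_j$ by~(B).
If~$\Vpat(i,j)$ holds, pick a generic height between the bottom of~$r_i$ and the top of~$r_j$.
Walk up from~$r_i$ along the left side of the segment, cross it at this height, and walk up along its right side to~$r_j$.
Each step goes to a top or right neighbor, so~$y_i \le y_j$ by~(A).
\end{proof}


\subsection{Support functions of strong rectangulotopes}
\label{subsec:strongProof}

Let~$\b{q}^R \eqdef \sum_{i < j} \yin{w}^R_{i,j} (\b{e}_i - \b{e}_j)$, so that~$\b{p}_s^R = \b{q}^R - \b{q}^{R^*}$ by~\eqref{eq:mirror}.

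\begin{proposition}
\label{prop:main}
We have~$\dotprod{\b{q}^R}{\b{y}} \le G(\b{y})$ for all~$\b{y} \in \R^n$.
Equality holds if~$\b{y} \in \Cone_s^R$, and only if~$\b{y} \in \Kone^R$.
\end{proposition}

\begin{proof}
To a triple~$a < b < c$, associate the pair~$(i,j) \eqdef (\tau_{ab}, \sigma_{bc})$, which satisfies~$i \le b < j$.
A given pair~$(i,j)$ is obtained exactly when~$a$ is a leaf of the horizontal subtree of~$i$ in~$T$, $c$ is a leaf of the horizontal subtree of~$j$ in~$S$, and~$b$ is a leaf of both vertical subtrees.
By Lemma~\ref{lem:leaves}, there are~$h^T_i \cdot cv^{T,S}_{i,j} \cdot h^S_j$ such triples.
The inequality to prove is thus the sum over all triples of
\begin{equation}
\label{eq:term}
\iv{\neg \Vpat(i,j)} \, (y_i - y_j) \; \le \; (y_i - y_j)^+ \; \le \; (M_{ab} - m_{bc})^+,
\end{equation}
where the first step is trivial and the second comes from~\eqref{eq:ancestors}.
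Observe that~$\b{y} \in \Kone^R$ precisely when the first step is tight for all vertical pairs~$(i,j)$.

Every vertical pair~$(i,j)$ is associated with a triple, namely~$(i-1, b, j)$, where~$b$ is the last leaf of~$T_i$ and the first leaf of~$S_j$.
So if~\eqref{eq:term} is tight for all triples, then~$\b{y} \in \Kone^R$.

Now let~$\b{y} \in \Cone_s^R$.
By Lemma~\ref{lem:cone} and~\eqref{eq:ancestors}, we have~$y_i = M_{ab}$ and~$y_j = m_{bc}$, so the second step is tight.
If~$(i,j)$ is a vertical pair, so is the first, since~$\b{y} \in \Kone^R$.
Otherwise~$\Vpat(i,j)$ fails and we need~$y_i \ge y_j$.
Lemma~\ref{lem:leaves} leaves two possibilities:
\begin{itemize}
\item $b$ is not the last leaf of~$T_i$. Then node~$b+1$ lies in~$T_i$, and~$y_i \ge y_{b+1} \ge m_{bc} = y_j$.
\item $b$ is not the first leaf of~$S_j$. Then node~$b$ lies in~$S_j$, and~$y_i = M_{ab} \ge y_b \ge y_j$. \qedhere
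\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Adding the inequalities of Proposition~\ref{prop:main} for~$(R, \b{y})$ and for~$(R^*, -\b{y})$ gives~$\dotprod{\b{p}_s^R}{\b{y}} \le F_s(\b{y})$.
By~\eqref{eq:mirror}, equality holds if~$\b{y} \in \Cone_s^R$, and only if~$\b{y} \in \Kone^R \cap (-\Kone^{R^*})$.
These two cones are equal by Lemma~\ref{lem:cone}.
This proves~\eqref{eq:main}, and Lemma~\ref{lem:support} applies.

To compute~$F_s(\one_X)$, identify a triple with the intervals~$I = \{a+1, \dots, b\}$ and~$J = \{b+1, \dots, c\}$.
It contributes $\iv{I \not\subseteq [n] \ssm X \text{ and } J \not\subseteq X}$ to~$G(\one_X)$, and $\iv{I \not\subseteq X \text{ and } J \not\subseteq [n] \ssm X}$ to~$G(-\one_X)$.
Hence~$F_s(\one_X)$ is the right hand side in~(ii).
\end{proof}


\subsection{Facets of rectangulotopes}

The following complement is deduced in~\cite{CP25} from a criterion of D.~Albertin, V.~Pilaud, and J.~Ritter~\cite{APR21}.
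It can also be read off the support functions.

\begin{proposition}
In Theorems~\ref{thm:weak} and~\ref{thm:strong}, each of the $2^n-2$ inequalities defines a facet.
\end{proposition}

\begin{proof}
Let~$F$ be~$F_w$ or~$F_s$, and suppose that~$\dotprod{\cdot}{\b{u}}$ is constant on the face maximizing~$\dotprod{\cdot}{\one_X}$.
Then~$t \mapsto F(\one_X + t\b{u})$ is affine near~$0$.
Now~$F_w$ is the sum of the convex functions~$M_{ab}$ and~$-m_{ab}$, and all terms of~$F_s$ are convex too, so each of these summands is affine in~$t$ near~$0$.
For~$\b{y}$ close to~$\one_X$, if~$i < j$ are successive elements of~$X$, then
\[
M_{i-1,j} = \max(y_i, y_j)
\qquad\text{and}\qquad
(M_{i-1,j-1} - m_{j-1,j})^+ = (y_i - y_j)^+,
\]
while if~$i < j$ are successive elements of~$[n] \ssm X$, then
\[
m_{i-1,j} = \min(y_i, y_j)
\qquad\text{and}\qquad
(M_{i-1,i} - m_{i,j})^+ = (y_i - y_j)^+.
\]
In all cases we get~$u_i = u_j$.
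So~$\b{u}$ lies in the span of~$\one_X$ and~$\one$, and the face has dimension at least~$n-2$.
It is a proper face since~$F(\one_X) = F(-\one_X) > 0$, and the polytope has dimension at most~$n-1$.
\end{proof}


\subsection{A linear formula for the Loday coordinates}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We saw in the proof of Proposition~\ref{prop:main} that~$\b{q}^R$ is the sum of the vectors $(1 - \iv{\Vpat(\tau_{ab}, \sigma_{bc})}) (\b{e}_{\tau_{ab}} - \b{e}_{\sigma_{bc}})$ over all triples~$a < b < c$.
A pair~$a < b$ is the beginning of~$n-b$ triples and the end of~$a$ triples.
Moreover, $cv^{T,S}_{i,j} = 1$ for every vertical pair~$(i,j)$ by Lemma~\ref{lem:leaves}.
Therefore
\[
q^R_i = \sum_{\tau_{ab} = i} (n-b) - \sum_{\sigma_{ab} = i} a \; - \; h^T_i \sum_{j \,:\, \Vpat(i,j)} h^S_j \; + \; h^S_i \sum_{j \,:\, \Vpat(j,i)} h^T_j .
\]
The nodes~$j$ with~$\Vpat(i,j)$ are~$\nr(i)$ and the rectangles above it along the same side of the segment.
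They form the vertical branch of~$S$ starting at~$\nr(i)$.
Each of them, together with its horizontal subtree, accounts for~$h^S_j$ nodes, so the third sum is~$|S_{\nr(i)}|$.
Likewise, the nodes~$j$ with~$\Vpat(j,i)$ form the vertical branch of~$T$ starting at~$\nl(i)$, so the fourth sum is~$|T_{\nl(i)}|$.

The reflection exchanges~$\nl(i)$ with~$\nt(i)$, and~$\nr(i)$ with~$\nb(i)$.
Hence~$q^R_i - q^{R^*}_i$ is the sum of the last four terms of the statement and of
\[
\sum_{\tau_{ab} = i} \big( n - (b-a) \big) - \sum_{\sigma_{ab} = i} \big( n - (b-a) \big).
\]
In the first sum, $i-a$ and~$b-i$ range independently over~$\{1, \dots, h^T_i\}$ and~$\{0, \dots, v^T_i-1\}$.
It thus has~$h^T_i v^T_i$ terms, in which~$b-a$ has mean~$(h^T_i + v^T_i)/2$.
The second sum is evaluated in the same way.
\end{proof}


\begin{thebibliography}{YCCG03}

\bibitem[ACFF25]{ACFF25}
A.~Asinowski, J.~Cardinal, S.~Felsner, and \'E.~Fusy.
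\newblock Combinatorics of rectangulations: old and new bijections.
\newblock {\em Comb. Theory}, 5(1):Paper No.~14, 2025.

\bibitem[APR21]{APR21}
D.~Albertin, V.~Pilaud, and J.~Ritter.
\newblock Removahedral congruences versus permutree congruences.
\newblock {\em Electron. J. Combin.}, 28(4):Paper No.~4.8, 2021.

\bibitem[CFZ02]{CFZ02}
F.~Chapoton, S.~Fomin, and A.~Zelevinsky.
\newblock Polytopal realizations of generalized associahedra.
\newblock {\em Canad. Math. Bull.}, 45(4):537--566, 2002.

\bibitem[CP25]{CP25}
J.~Cardinal and V.~Pilaud.
\newblock Rectangulotopes.
\newblock {\em European J. Combin.}, 125:Paper No.~104090, 2025. arXiv:2404.17349.

\bibitem[Lod04]{Lod04}
J.-L. Loday.
\newblock Realization of the {S}tasheff polytope.
\newblock {\em Arch. Math. (Basel)}, 83(3):267--278, 2004.

\bibitem[Lov83]{Lov83}
L.~Lov\'asz.
\newblock Submodular functions and convexity.
\newblock In {\em Mathematical programming: the state of the art}, pages 235--257. Springer, 1983.

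\bibitem[LR12]{LR12}
S.~Law and N.~Reading.
\newblock The {H}opf algebra of diagonal rectangulations.
\newblock {\em J. Combin. Theory Ser. A}, 119(3):788--824, 2012.

\bibitem[Pos09]{Pos09}
A.~Postnikov.
\newblock Permutohedra, associahedra, and beyond.
\newblock {\em Int. Math. Res. Not. IMRN}, (6):1026--1106, 2009.

\bibitem[PPR23]{PPR23}
A.~Padrol, V.~Pilaud, and J.~Ritter.
\newblock Shard polytopes.
\newblock {\em Int. Math. Res. Not. IMRN}, (9):7686--7796, 2023.

\bibitem[PS19]{PS19}
V.~Pilaud and F.~Santos.
\newblock Quotientopes.
\newblock {\em Bull. Lond. Math. Soc.}, 51(3):406--420, 2019.

\bibitem[Rea05]{Rea05}
N.~Reading.
\newblock Lattice congruences, fans and {H}opf algebras.
\newblock {\em J. Combin. Theory Ser. A}, 110(2):237--273, 2005.

\bibitem[Rea12]{Rea12}
N.~Reading.
\newblock Generic rectangulations.
\newblock {\em European J. Combin.}, 33(4):610--623, 2012.

\bibitem[Rea15]{Rea15}
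N.~Reading.
\newblock Noncrossing arc diagrams and canonical join representations.
\newblock {\em SIAM J. Discrete Math.}, 29(2):736--750, 2015.

\bibitem[YCCG03]{YCCG03}
B.~Yao, H.~Chen, C.-K. Cheng, and R.~Graham.
\newblock Floorplan representations: complexity and connections.
\newblock {\em ACM Trans. Des. Autom. Electron. Syst.}, 8(1):55--80, 2003.

\end{thebibliography}

\end{document}
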